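\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\PG{\mathbf{PG}}
\def\AG{\mathbf{AG}}
\def\GF{\mathrm{GF}}
\def\Hom{\mathrm{Hom}}
\def\eop{\hspace*{\fill}$\blacksquare$}

\title{On the maximum size of generalized caps in even characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $q=2^h$, let $a_2(n,q)$ be the largest number of $(h-1)$-dimensional
subspaces of $\PG((n+1)h-1,2)$ any three of which are independent. This is the
additive analogue of the maximum size $m_2(n,q)$ of a cap in $\PG(n,q)$. We
prove that $a_2(n,q)=q^{\beta n+O(n^{5/6})}$, with
$\beta=\log_2 3-2/3=0.918\ldots$, uniformly for all even $q\ge4$. So the
exponent given by the polynomial method is attained by generalized caps. This
determines the asymptotic redundancy of additive codes of minimum distance four
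over all these fields. The same construction shows that over a field with more
than two elements generalized caps and ordinary caps have the same growth rate.
It also reduces the growth rate of $m_2(n,q)$ to that of sets avoiding a single
linear equation.
\end{abstract}

\maketitle

\section{Introduction}

A {\em cap} of a projective or affine space is a point set meeting every line
at most twice, and $m_2(n,q)$ denotes the maximum size of a cap of $\PG(n,q)$.

Let $r$ be a prime power, $h\ge1$ and $N\ge3h$. A {\em generalized cap} of
$\PG(N-1,r)$ is a set of subspaces of projective dimension $h-1$, any three of
which span a subspace of projective dimension $3h-1$. Its maximum size will be
written $M_h(N,r)$. Such sets go back to Thas \cite{T71}, and they include
pseudo-ovals and pseudo-ovoids; see the survey \cite{HT}. They correspond to
$\GF(r)$-linear codes of minimum distance at least four over the alphabet
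$\GF(r^h)$. For $q=2^h$ we put
\[
a_2(n,q)=M_h((n+1)h,2).
\]
Field reduction turns a cap of $\PG(n,q)$ into a generalized cap of
$\PG((n+1)h-1,2)$, so $m_2(n,q)\le a_2(n,q)$. For $q=2$ both numbers equal
$2^n$.

\begin{theorem}\label{known}
\begin{itemize}
\item[{\rm(i)}] $m_2(n,q)\ge q^{\lfloor 2n/3\rfloor}$ \cite{Se,EB};
\item[{\rm(ii)}] $m_2(n,q)<q^{n-1}-q^{n-2}+2\sqrt5\,q^{n-3}$, for $q$ even,
$q>8$ and $n\ge4$ \cite{T17}.
\end{itemize}
\end{theorem}

For $q$ even and $n$ large, the polynomial method of Croot, Lev and Pach
\cite{CLP} and of Ellenberg and Gijswijt \cite{EG} gives a much smaller upper
bound. A {\em tri-colored sum-free set} in an abelian group is a family of
triples $(x_i,y_i,z_i)$ such that $x_i+y_j+z_k=0$ if and only if $i=j=k$.
Throughout the paper
\[
\beta=\log_2 3-\tfrac23=0.91829\ldots .
\]

\begin{theorem}\label{tri}
\begin{itemize}
\item[{\rm(i)}] A tri-colored sum-free set in $\GF(2)^\ell$ has at most
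$3\cdot2^{\beta\ell}$ triples \cite[Theorem 4.14]{BCC}.
\item[{\rm(ii)}] For all sufficiently large $\ell$ there is a tri-colored
sum-free set in $\GF(2)^\ell$ with at least $2^{\beta\ell-3\sqrt\ell}$ triples
\cite{Kl}, \cite[Theorem 2]{KSS}.
\end{itemize}
\end{theorem}

The construction behind (ii) originates with Coppersmith and Winograd
\cite{CW} and with Fu and Kleinberg \cite{FK}.

Theorems \ref{known}(i) and \ref{tri}(i) place both $m_2(n,q)$ and $a_2(n,q)$
between $q^{\lfloor2n/3\rfloor}$ and $3q^{\beta(n+1)}$, for $q\ge4$ even.
Better lower bounds are available for small fields such as $\GF(4)$. For fixed
$n$ and large $q$ we know of no published construction with a larger exponent.
We show that for generalized caps the upper bound gives the right coefficient
of $n$.

\begin{theorem}[Main Theorem]\label{main}
There is an absolute constant $n_0$ such that, for all $n\ge n_0$ and all even
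$q\ge4$,
\begin{equation}\label{eqmain}
q^{\beta n-12n^{5/6}}\le a_2(n,q)\le 3q^{\beta(n+1)}.
\end{equation}
\end{theorem}

For $q=4$ the elements of a generalized cap are lines with three points, and
the theorem is little more than a restatement of Theorem \ref{tri}. For $q\ge8$
each element contains many lines, and all of them have to behave well at the
same time. Two further steps are then needed.

In Section 2 finitely many conditions are met simultaneously, at
asymptotically the cost of the most expensive one. For graphs this principle is
due to Gargano, K\"orner and Vaccaro \cite{GKV}; we prove a quantitative
version for ternary relations. In Section 3 the dependence on $q$ is removed by
concatenation in the sense of Forney \cite{Fo}.

Section 4 contains the consequence for additive codes, the corresponding
theorem for $r>2$, and two results on ordinary caps.

\section{A first construction}

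From now on dimensions are vector space dimensions. Let $U$ and $G$ be finite
vector spaces over $F=\GF(r)$. A {\em triangle} of $U$ is an ordered triple
$(u,v,w)$ of nonzero vectors with $u+v+w=0$. A set
$\mathcal L\subseteq\Hom(U,G)$ of linear maps is {\em free} if, for every
triangle $(u,v,w)$ of $U$ and all $L,L',L''\in\mathcal L$,
\begin{equation}\label{free}
L(u)+L'(v)+L''(w)=0\quad\text{implies}\quad L=L'=L''.
\end{equation}

\begin{lemma}\label{graphs}
Let $r^h>2$ and $N\ge3h$. If $\mathcal L\subseteq\Hom(F^h,G)$ is free and
$\dim G\le N-h$, then $M_h(N,r)\ge|\mathcal L|$.
\end{lemma}

{\em Proof}.\quad
We show that the graphs $\{(u,L(u)):u\in F^h\}$, with $L\in\mathcal L$, form a
generalized cap in $F^h\oplus G$. Let $L,L',L''\in\mathcal L$ be distinct, and
suppose that
\[
u+v+w=0,\qquad L(u)+L'(v)+L''(w)=0,
\]
with $u,v,w$ not all zero. By (\ref{free}) one of these vectors is zero, say
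$w=0$. Then $v=-u\ne0$ and $L(u)=L'(u)$. Since $r^h>2$, there is a vector
$v'\notin\{0,-u\}$. With $w'=-u-v'$ the triple $(u,v',w')$ is a triangle, and
\[
L(u)+L'(v')+L'(w')=L(u)-L'(u)=0.
\]
So $L=L'$, a contradiction. \eop\\

Put $U_0=F^2$ if $r=2$, and $U_0=F$ if $r>2$.

\begin{lemma}\label{seed}
The space $\Hom(U_0,F^\ell)$ contains a free set of size $t$ in each of the
following cases:
\begin{itemize}
\item[{\rm(i)}] $r=2$ and $F^\ell$ contains a tri-colored sum-free set with $t$
triples;
\item[{\rm(ii)}] $r>2$ and $\AG(\ell,r)$ contains a cap of size $t$.
\end{itemize}
\end{lemma}

{\em Proof}.\quad
(i) Let $L_i$ map $(1,0),(0,1),(1,1)$ to $x_i,y_i,z_i$. It is linear because
$x_i+y_i+z_i=0$. If $x_i=x_j$, then $x_i+y_j+z_j=0$ and so $i=j$; hence the
maps $L_i$ are distinct. The triangles of $U_0$ are the six orderings of its
nonzero vectors, so (\ref{free}) holds.

(ii) Identify the point $x$ with the map $u\mapsto ux$. Suppose that
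$ux+vy+wz=0$, with $(u,v,w)$ a triangle of $F$ and $x,y,z$ in the cap. The
points $x,y,z$ are collinear, so two of them coincide. As $u+v+w=0$ and
$uvw\ne0$, all three coincide. \eop\\

Let $X$ be a finite abelian group and let $R\subseteq X^3$. We call $R$
{\em invariant} if $(x,y,z)\in R$ implies $(x+a,y+a,z+a)\in R$ for all
$a\in X$. A set $T\subseteq X$ is {\em $R$-free} if every
$(x,y,z)\in R\cap T^3$ has $x=y=z$. By $R^b$ we denote the set of triples of
elements of $X^b$ which lie in $R$ in each of the $b$ coordinates.

The proof of the next lemma follows the idea of \cite{GKV}: color the blocks of
a long word, and tie the color of each block to the colors of nearby blocks.

\begin{lemma}\label{link}
Let $|X|\ge2$, and let $R_1,\ldots,R_\kappa\subseteq X^3$ be invariant. Suppose
that for each $j$ there is an $R_j$-free set $T_j$ with $|T_j|\ge t\ge1$. Let
$m$ be a positive integer and put $b=m^2\kappa^3$. Then there is a set
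$S\subseteq X^b$ which is $R_j^b$-free for every $j$, with
\begin{equation}\label{eqlink}
|S|\ge\left(\frac{t\,|X|^{-3/m}}{2\log_2|X|}\right)^{b}.
\end{equation}
\end{lemma}

{\em Proof}.\quad
(A) {\bf A coloring of $X$ for each relation.}
Put $D_0=\lceil |X|\ln|X|/t\rceil$, and choose $D_0$ translates of $T_j$
independently and uniformly. A given element of $X$ lies in none of them with
probability at most $(1-t/|X|)^{D_0}<1/|X|$. So some $D_0$ translates cover
$X$. They are $R_j$-free, since $R_j$ is invariant. Sets with one element are
$R_j$-free as well. Hence, with $D=\min(D_0,|X|)$, there are maps
\[
\chi_j:X\to\mathbb Z/D\mathbb Z,\qquad j=1,\ldots,\kappa,
\]
such that every fiber of $\chi_j$ is $R_j$-free. As $t\le|X|$,
\begin{equation}\label{colors}
D\le|X|\qquad\text{and}\qquad
D\le\frac{|X|(1+\ln|X|)}{t}\le\frac{2|X|\log_2|X|}{t}.
\end{equation}

(B) {\bf The set $S$.}
Index the $b$ coordinates by the points of the rectangle
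\[
B=\{0,\ldots,m\kappa-1\}\times\{0,\ldots,m\kappa^2-1\}\subseteq\mathbb Z^2.
\]
Put $P_i=(i,i^2)$ and $B'=\bigcup_{i=1}^{\kappa}(B+P_i)$. Then
\[
|B'|\le(m+1)^2\kappa^3\le(1+3/m)b.
\]
For $x=(x_Q)_{Q\in B}\in X^b$ and $P\in B'$ define
\begin{equation}\label{sigma}
\sigma_P(x)=\sum_{i\,:\,P-P_i\in B}\chi_i(x_{P-P_i})\ \in\ \mathbb Z/D\mathbb Z.
\end{equation}
Let $S$ be a largest fiber of the map $x\mapsto(\sigma_P(x))_{P\in B'}$. Then
\[
|S|\ge|X|^b/D^{|B'|}\ge(|X|/D)^bD^{-3b/m},
\]
and (\ref{eqlink}) follows from (\ref{colors}).

(C) {\bf $S$ is $R_j^b$-free for every $j$.}
Let $x,y,z\in S$ with $(x_Q,y_Q,z_Q)\in R_j$ for all $Q\in B$. Let $\Delta$ be
the set of all $Q\in B$ for which $x_Q,y_Q,z_Q$ are not all equal, and suppose
that $\Delta$ is not empty. The linear form $\varphi(a_1,a_2)=a_2-2ja_1$
satisfies
\[
\varphi(P_i)-\varphi(P_j)=(i-j)^2.
\]
Choose $Q\in\Delta$ with $\varphi(Q)$ minimal, and put $P=Q+P_j$. For $i\ne j$
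we have $\varphi(P-P_i)=\varphi(Q)-(i-j)^2<\varphi(Q)$, so
$P-P_i\notin\Delta$. Thus each term with $i\ne j$ in (\ref{sigma}) is the same
for $x$, $y$ and $z$. From $\sigma_P(x)=\sigma_P(y)=\sigma_P(z)$ we obtain
\[
\chi_j(x_Q)=\chi_j(y_Q)=\chi_j(z_Q).
\]
The fibers of $\chi_j$ are $R_j$-free, so $x_Q=y_Q=z_Q$. This contradicts
$Q\in\Delta$. \eop

\begin{theorem}\label{first}
Suppose that $\Hom(U_0,F^\ell)$, with $\ell\ge1$, contains a free set
$\mathcal L_0$ of size $t\ge1$. Let $d\ge2$ and $m\ge1$ be integers. Put
$\kappa=\binom d2$ if $r=2$ and $\kappa=r^d-1$ if $r>2$, and let
$b=m^2\kappa^3$. Then $\Hom(F^d,F^{\ell b})$ contains a free set of size at
least
\begin{equation}\label{eqfirst}
\left(\frac{t\,r^{-3d\ell/m}}{2d\ell\log_2r}\right)^{b}.
\end{equation}
\end{theorem}

{\em Proof}.\quad
(A) {\bf There are surjective linear maps $\pi_1,\ldots,\pi_\kappa:F^d\to U_0$
such that each triangle of $F^d$ is mapped to a triangle by at least one of
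them.}

For $r=2$ take the projections onto the $\binom d2$ pairs of coordinates. In a
triangle $(u,v,w)$ the vectors $u,v$ are distinct and nonzero, hence
independent. So the matrix with rows $u,v$ has a nonzero $2\times2$ minor, and
the corresponding projection maps $(u,v,w)$ to a triangle.

For $r>2$ take all nonzero linear forms. If $u,v$ are proportional, then any
form $\pi$ with $\pi(u)\ne0$ will do. If $u,v$ are independent, choose $\pi$
with $\pi(u)=1$ and $\pi(v)\notin\{0,-1\}$.

(B) {\bf Application of Lemma \ref{link}.}
Let $X=\Hom(F^d,F^\ell)$, so that $|X|=r^{d\ell}$. Let $R_j$ consist of all
$(L,L',L'')\in X^3$ such that $L(u)+L'(v)+L''(w)=0$ for some triangle $(u,v,w)$
which $\pi_j$ maps to a triangle. Every $A\in X$ satisfies
$A(u)+A(v)+A(w)=0$, so $R_j$ is invariant. The set
\[
T_j=\{L\circ\pi_j:L\in\mathcal L_0\}
\]
has $t$ elements, because $\pi_j$ is surjective. It is $R_j$-free, because
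$\mathcal L_0$ is free.

Lemma \ref{link} now gives a set $S\subseteq X^b=\Hom(F^d,F^{\ell b})$ whose
size is at least (\ref{eqfirst}). Suppose that $L(u)+L'(v)+L''(w)=0$, with
$L,L',L''\in S$ and $(u,v,w)$ a triangle. Choose $j$ for this triangle as in
(A). The equation holds in each of the $b$ blocks of $F^{\ell b}$, so
$(L,L',L'')\in R_j^b$. Hence $L=L'=L''$, and $S$ is free. \eop

\section{Main Theorem}

Theorem \ref{first} with $d=h$ would be enough for fixed $q$ and
$n\to\infty$. To obtain a bound which is uniform in $q$, we use it with a value
of $d$ that does not depend on $h$, and then apply the following lemma.

\begin{lemma}\label{concat}
Let $0<\varepsilon<1/3$ and $r^{d-1}\ge3/\varepsilon$. Suppose that
$\Hom(F^d,F^g)$ contains a free set $\mathcal L_1$ of size $A\ge1$. If $r^h>2$
and $s$ is an integer with $s\ge h/\varepsilon$, then $\Hom(F^h,F^{gs})$
contains a free set of size at least
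\begin{equation}\label{eqconcat}
\left(A^{1-3\varepsilon}/2\right)^s.
\end{equation}
\end{lemma}

{\em Proof}.\quad
(A) {\bf There are linear maps $\psi_1,\ldots,\psi_s:F^h\to F^d$ such that each
nonzero vector lies in at most $\varepsilon s$ of their kernels.}

Choose the maps independently and uniformly, and put
$j=\lfloor\varepsilon s\rfloor+1$. Then $j>\varepsilon s\ge h$. A given nonzero
vector lies in at least $j$ kernels with probability at most
\[
\binom sj r^{-dj}\le\left(\frac{3s}{jr^d}\right)^j
\le\left(\frac{3}{\varepsilon r^d}\right)^j\le r^{-j}<r^{-h}.
\]
There are fewer than $r^h$ nonzero vectors, so a suitable choice exists.

(B) {\bf An outer code.}
Consider the words of length $s$ over the alphabet $\mathcal L_1$. At most
$2^sA^{3\varepsilon s}$ words differ from a given word in at most
$3\varepsilon s$ positions. So the greedy choice of Gilbert and Varshamov gives
a set $\mathcal C$ of at least $(A^{1-3\varepsilon}/2)^s$ words, any two of
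which differ in more than $3\varepsilon s$ positions. To a word
$c=(L_1,\ldots,L_s)\in\mathcal C$ we assign the linear map
\[
\Lambda_c:F^h\to F^{gs},\qquad
\Lambda_c(u)=\bigl(L_1(\psi_1(u)),\ldots,L_s(\psi_s(u))\bigr).
\]

(C) {\bf The maps $\Lambda_c$ are distinct and form a free set.}
Let $(u,v,w)$ be a triangle of $F^h$, let $c,c',c''\in\mathcal C$, and suppose
that
\begin{equation}\label{outer}
\Lambda_c(u)+\Lambda_{c'}(v)+\Lambda_{c''}(w)=0.
\end{equation}
By (A), the triple $(\psi_i(u),\psi_i(v),\psi_i(w))$ is a triangle of $F^d$ for
all but at most $3\varepsilon s$ indices $i$. Whenever it is a triangle, the
words $c,c',c''$ agree in position $i$, since $\mathcal L_1$ is free. By (B) it
follows that $c=c'=c''$.

Finally, $F^h$ has a triangle because $r^h>2$. If $\Lambda_c=\Lambda_{c'}$,
then (\ref{outer}) holds for this triangle with $c''=c'$, and so $c=c'$. \eop\\

{\em Proof of Theorem \ref{main}}.\quad
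Here $r=2$ and $q=2^h$ with $h\ge2$.

(A) {\bf The upper bound.}
Let $E_1,\ldots,E_k$, with $k\ge3$, be the elements of a generalized cap in
$F^N$. Any two of them meet only in the zero vector. In $E_i$ choose
independent vectors $x_i,y_i$, and put $z_i=x_i+y_i$. Suppose that
$x_i+y_j+z_l=0$. The indices $i,j,l$ are not distinct, as three elements are
independent. If exactly two of the indices were equal, then two different
elements would share a nonzero vector. So $i=j=l$, and the triples
$(x_i,y_i,z_i)$ form a tri-colored sum-free set. By Theorem \ref{tri}(i),
\begin{equation}\label{upper}
M_h(N,2)\le3\cdot2^{\beta N}.
\end{equation}
For $N=(n+1)h$ this is the upper bound in (\ref{eqmain}).

(B) {\bf Choice of the parameters.}
Put $\varepsilon=n^{-1/6}$ and
\[
\ell=\lceil\varepsilon^{-2}\rceil,\quad
d=\lceil\log_2(3/\varepsilon)\rceil+1,\quad
m=\lceil d/\varepsilon\rceil,\quad
b=m^2\binom d2^{3},\quad g=\ell b.
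\]
These numbers depend only on $n$. We have $\varepsilon\ell\ge n^{1/6}$ and
$g=O(n^{2/3}\log^8n)$, while $\varepsilon n=n^{5/6}$. So there is an absolute
constant $n_0$ such that, for $n\ge n_0$, Theorem \ref{tri}(ii) applies to
$\ell$ and
\begin{equation}\label{param}
12\varepsilon<\beta,\qquad \log_2(2d\ell)\le\varepsilon\ell,\qquad
g\le\varepsilon n/2.
\end{equation}
Also $\sqrt\ell\le\varepsilon\ell$, $d/m\le\varepsilon$ and
$1\le\varepsilon g$.

(C) {\bf A free set in $\Hom(F^d,F^g)$.}
By Theorem \ref{tri}(ii) and Lemma \ref{seed}(i), the space $\Hom(U_0,F^\ell)$
contains a free set of size at least $2^{(\beta-3\varepsilon)\ell}$. By Theorem
\ref{first}, the space $\Hom(F^d,F^g)$ contains a free set of size $A$, with
\begin{equation}\label{inner}
\log_2A\ge b\bigl((\beta-3\varepsilon)\ell-3\varepsilon\ell-\varepsilon\ell\bigr)
=(\beta-7\varepsilon)g.
\end{equation}

(D) {\bf The lower bound.}
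Put $s=\lfloor nh/g\rfloor$. By (\ref{param}),
\[
s\ge2h/\varepsilon-1\ge h/\varepsilon\qquad\text{and}\qquad
(1-\varepsilon)nh\le gs\le nh.
\]
So Lemma \ref{concat} applies. By (\ref{inner}) it gives a free set
$\mathcal L\subseteq\Hom(F^h,F^{gs})$ with
\[
\log_2|\mathcal L|\ge s\bigl((1-3\varepsilon)(\beta-7\varepsilon)g-1\bigr)
\ge(\beta-11\varepsilon)gs\ge(\beta-12\varepsilon)nh.
\]
As $gs\le nh$, Lemma \ref{graphs} yields
\[
a_2(n,q)\ge|\mathcal L|\ge q^{\beta n-12n^{5/6}}.
\]
This completes the proof. \eop

\section{Corollaries}

An {\em additive code} of length $k$ over $\GF(q)$ is an additive subgroup
$\mathcal C$ of $\GF(q)^k$. Its {\em redundancy} is $k-\log_q|\mathcal C|$. Let
$\rho(k,q)$ be the least redundancy of an additive code of length $k$ and
minimum distance at least four.

\begin{theorem}\label{codes}
For $q$ even, $q\ge4$ and $k\ge q$,
\begin{equation}
\rho(k,q)=\frac1\beta\log_qk+O\bigl((\log_qk)^{5/6}\bigr),
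\end{equation}
where $1/\beta=1.0889\ldots$ and the implied constant is absolute.
\end{theorem}

{\em Proof}.\quad
Let $q=2^h$. An additive code of redundancy at most $N/h$ is the same thing as
the kernel of a $\GF(2)$-linear map $\GF(q)^k\to\GF(2)^N$. It has no nonzero
word of weight at most three exactly when the $k$ coordinate axes are mapped
onto $k$ distinct $h$-dimensional subspaces forming a generalized cap. So
(\ref{upper}) gives $\rho(k,q)\ge(\log_qk-1)/\beta$.

Conversely, let $n\ge n_0$ be the least integer with
$\beta n-12n^{5/6}\ge\log_qk$. By Theorem \ref{main} we have
$\rho(k,q)\le n+1$, and $n=\beta^{-1}\log_qk+O((\log_qk)^{5/6})$. \eop\\

The sphere-packing bound only forces the coefficient $1$. For linear codes, the
fact that \cite{EG} excludes this coefficient is recorded in
\cite[Proposition 1.3]{Ye}.

Now let $r>2$ be any prime power, and let $c(N,r)$ be the maximum size of a cap
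of $\AG(N,r)$. A Cartesian product of affine caps is an affine cap, so by
Fekete's lemma
\[
\theta(r)=\lim_{N\to\infty}c(N,r)^{1/N}=\sup_{N\ge1}c(N,r)^{1/N}
\]
exists, and $1\le\theta(r)\le r$. The space $\PG(N,r)$ is a union of affine
spaces of dimensions $0,1,\ldots,N$. Hence
$c(N,r)\le m_2(N,r)\le(N+1)c(N,r)$, and $\theta(r)$ is also the limit of
$m_2(N,r)^{1/N}$.

\begin{theorem}\label{odd}
Let $r>2$ and $\eta>0$. There is a number $n_1=n_1(r,\eta)\ge3$ such that, for
all $h\ge1$ and $N\ge n_1h$,
\begin{equation}
\theta(r)^Nr^{-\eta N}\le M_h(N,r)\le m_2(N-1,r).
\end{equation}
So $M_h(N,r)^{1/N}$ tends to $\theta(r)$ as $N/h\to\infty$, uniformly in $h$.
\end{theorem}

{\em Proof}.\quad
Choosing one point in each element of a generalized cap gives a cap. This
proves the upper bound.

Put $\theta=\theta(r)$ and $\varepsilon=\min(\eta/10,1/4)$. Choose $d$ with
$r^{d-1}\ge3/\varepsilon$, and put $m=\lceil d/\varepsilon\rceil$. Then choose
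$\ell$ so large that
\[
c(\ell,r)\ge\theta^\ell r^{-\varepsilon\ell}\qquad\text{and}\qquad
2d\ell\log_2r\le r^{\varepsilon\ell}.
\]
Let $b$ be as in Theorem \ref{first}, and put $g=\ell b$. This number depends
only on $r$ and $\eta$. By Lemma \ref{seed}(ii) and Theorem \ref{first}, the
space $\Hom(F^d,F^g)$ contains a free set of size
$A\ge(\theta r^{-5\varepsilon})^g$. As $\theta\le r$ and
$2\le r^{\varepsilon g}$, we have
$A^{1-3\varepsilon}/2\ge(\theta r^{-9\varepsilon})^g$.

Put $s=\lfloor(N-h)/g\rfloor$. If $N/h$ is large enough in terms of $g$ and
$\varepsilon$, then $s\ge h/\varepsilon$ and $gs\ge(1-\varepsilon)N$. Lemmas
\ref{concat} and \ref{graphs} now give
\[
M_h(N,r)\ge(\theta r^{-9\varepsilon})^{gs}\ge\theta^Nr^{-10\varepsilon N},
\]
and the lower bound follows. \eop\\

Lemma \ref{link} also applies to ordinary caps. For
$\lambda\in\GF(q)\setminus\{0,1\}$, call a subset of $\GF(q)^N$
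{\em $\lambda$-free} if the equation
\begin{equation}\label{lambda}
z-y=\lambda(x-y)
\end{equation}
has in this subset only the solutions with $x=y=z$. A subset is a cap exactly
when it is $\lambda$-free for all such $\lambda$. Let $c_\lambda(N,q)$ be the
maximum size of a $\lambda$-free set. Again by Fekete's lemma,
$\theta_\lambda(q)=\lim_{N\to\infty}c_\lambda(N,q)^{1/N}$ exists.

\begin{theorem}\label{ordinary}
\begin{itemize}
\item[{\rm(i)}] For every prime power $q>2$,
\begin{equation}
\lim_{n\to\infty}m_2(n,q)^{1/n}=\min_{\lambda\ne0,1}\theta_\lambda(q).
\end{equation}
\item[{\rm(ii)}] Let $r>2$ and $h\ge2$, and let $p$ be the least prime divisor
of $h$. Then
\begin{equation}
\theta(r)^{h(1-1/p)}\le\theta(r^h)\le\theta(r)^h.
\end{equation}
In particular, $\theta(r^h)^{1/h}$ tends to $\theta(r)$ as $h$ tends to
infinity through the primes.
\end{itemize}
\end{theorem}

{\em Proof}.\quad
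(i) Clearly $\theta(q)\le\theta_\lambda(q)$ for each $\lambda$. Apply Lemma
\ref{link} to $X=\GF(q)^\ell$ and the $q-2$ invariant relations (\ref{lambda}),
with $t=\min_\lambda c_\lambda(\ell,q)$. The resulting set $S$ is a cap of
$\AG(\ell b,q)$, so
\[
\theta(q)\ge|S|^{1/(\ell b)}\ge t^{1/\ell}\,q^{-3/m}\,(2\ell\log_2q)^{-1/\ell}.
\]
Now let $\ell$ and $m$ tend to infinity.

(ii) Put $q=r^h$, $F=\GF(r)$ and $V=\GF(q)^N$. A cap of $V$ over $\GF(q)$ is
also a cap of $V$ over $F$, which gives the upper bound. For the lower bound it
suffices, by (i), to treat one $\lambda$ at a time.

If $\lambda\in F$, then every cap of $V$ over $F$ is $\lambda$-free. So
$\theta_\lambda(q)\ge\theta(r)^h$.

Otherwise let $\delta$ be the degree of $\lambda$ over $F$. It divides $h$, so
$\delta\ge p$. Fix $\mu\in F\setminus\{0,1\}$ and put $\alpha=\lambda-\mu$. Let
$W$ be the $F$-span of a basis of $V$ over $F(\lambda)$. Then $W$ has dimension
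$Nh/\delta$ over $F$, and
\[
V=W\oplus\alpha W\oplus\cdots\oplus\alpha^{\delta-1}W.
\]
Let $K$ be a largest cap of the affine space $W$ over $F$, and put
\[
T=\{x_0+\alpha x_1+\cdots+\alpha^{\delta-2}x_{\delta-2}:
x_0,\ldots,x_{\delta-2}\in K\}.
\]
Suppose that $x,y,z\in T$ satisfy (\ref{lambda}). No power of $\alpha$ beyond
$\alpha^{\delta-1}$ occurs in this equation. Comparing coefficients gives
\[
z_i-y_i=\mu(x_i-y_i)+(x_{i-1}-y_{i-1}),\qquad 0\le i\le\delta-2,
\]
where $x_{-1}=y_{-1}=0$. Since $K$ is $\mu$-free, induction on $i$ shows that
$x_i=y_i=z_i$ for all $i$. So $T$ is $\lambda$-free, and
$|T|=c(Nh/\delta,r)^{\delta-1}$. Consequently
$\theta_\lambda(q)\ge\theta(r)^{h(1-1/\delta)}\ge\theta(r)^{h(1-1/p)}$. \eop

\section{Remark}

The Main Theorem settles the leading exponent for generalized caps. It does not
settle it for ordinary caps: the sets constructed here need not arise from
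point sets of $\PG(n,q)$ by field reduction, and Theorem \ref{ordinary} does
not give the value of $\theta(q)$ for any $q>2$. The constant $n_0$ is large,
so nothing new is obtained for $m_2(4,q)$ or for complete caps of $\PG(3,q)$.

The theorem does limit the ways in which the upper bound for $m_2(n,q)$, with
$q\ge4$ even, can be improved. No bound of the form $q^{(\beta-c)n+O(1)}$, with
$c>0$, holds for generalized caps, even if $q$ is taken arbitrarily large with
respect to $n$. A proof of such a bound for ordinary caps would therefore have
to use multiplication by the elements of $\GF(q)$, and not only the
independence over $\GF(2)$ of the corresponding subspaces.

\end{document}
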